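# Regular calculi and regular categories: a strict, monadic Quillen equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Spivak construct a regular category $\mathrm{syn}\,P$ from each regular calculus $P$ and prove that $\mathrm{syn}\,\mathrm{prd}\,R\simeq R$ for every regular category $R$. Their two functors are not adjoint, and the best known repair is a biadjunction. We prove that, when regular categories are equipped with chosen tables, the functors form a strict monadic adjunction of ordinary categories, which is a Quillen equivalence. The $(2,1)$-category of regular categories is the $\infty$-categorical localization of the ordinary category of calculi. We also obtain Quillen model categories for exact categories, coherent categories and pretoposes. In all four cases we classify every model structure with the given weak equivalences.

## 1. Introduction

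### 1.1 Previous results

Fong and Spivak [FS] define a category of regular calculi and functors $\mathrm{syn}$ and $\mathrm{prd}$ between it and the category $\mathsf{RgCat}$ of small regular categories. Their main results are that $\mathrm{syn}\,P$ is regular and that $\mathrm{syn}\,\mathrm{prd}\,R\simeq R$. They note that the hoped-for adjunction fails, and propose moving one dimension higher.

This was done by clingman, Fong and Spivak [CFS, Theorems D and E]. For a 2-category of calculi with more general contexts, they construct a biadjunction whose counit is an equivalence. Thus regular categories are *pseudo-reflective* in calculi. This is the strongest comparison theorem I know. See [W] for its analogue for doctrines, and [BSSS, Si] for the relation between doctrines and diagrammatic presentations.

For coherent logic, Kanalas [K] sought a model structure whose weak equivalences are the Morita equivalences and whose bifibrant objects are the pretoposes. The ordinary category of coherent categories is neither complete nor cocomplete, so he constructed a $(2,1)$-categorical substitute. Related Quillen model structures are known for operads [CG], generalized algebraic theories [Al], and strict algebras of 2-monads [La].

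### 1.2 New results

We work in the original, ordinary category of calculi of [FS], written $\mathsf{Calc}$. We omit the redundant support annotations ("white dots"), as justified in Proposition 2.2.

A *table* is a finite, jointly monic list of arrows $p=(p_i:X\to A_i)_{i\le n}$. Its *apex* is $X$ and its *feet* are the $A_i$. For $n=0$ the condition says that $X$ is subterminal. An isomorphism of tables with the same feet is an isomorphism of apexes commuting with the legs. If $q_i$ is a table with apex $A_i$ for each $i$, the *composite* table $q\circ p$ has legs $q_{ij}p_i$, in lexicographic order.

A *tabled* regular category is a regular category with a set $\tau$ of tables such that:

- **(τ1)** every table is isomorphic to exactly one member of $\tau$;
- **(τ2)** $\tau$ contains the one-legged identity tables and is closed under composition.

A regular functor is *strict* if it preserves $\tau$. Let $\mathsf{Tab}$ be the category of small tabled regular categories and strict functors.

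**Theorem A.**

1. The functor $\mathrm{syn}$ lifts to $\mathsf{Tab}$, and $\mathrm{syn}:\mathsf{Calc}\rightleftarrows\mathsf{Tab}:\mathrm{prd}$ is an adjunction of ordinary categories.
2. This adjunction is monadic.
3. It is a Quillen equivalence. Here $\mathsf{Calc}$ has the model structure of Theorem B, case 1, and the weak equivalences and fibrations of $\mathsf{Tab}$ are the equivalences and isofibrations.
4. The choice of tables cannot simply be dropped: $\mathrm{prd}:\mathsf{RgCat}\to\mathsf{Calc}$ has no left adjoint.

Every regular category $R$ is equivalent to a tabled one, namely $\mathrm{syn}\,\mathrm{prd}\,R$.

The next two theorems hold in each of the following cases.

| Case | $\mathsf{Calc}$ | $\mathcal K$ (small categories) | $CP$ |
|---|---|---|---|
| 1 | regular calculi | regular categories | $\mathrm{syn}\,P$ |
| 2 | regular calculi | Barr-exact categories | ex/reg completion of $\mathrm{syn}\,P$ |
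| 3 | coherent calculi | coherent categories | $\mathrm{syn}\,P$ |
| 4 | coherent calculi | pretoposes | pretopos completion of $\mathrm{syn}\,P$ |

Let $\mathcal W$ be the class of morphisms $f$ for which $Cf$ is an equivalence. We call these *weak equivalences*.

**Theorem B.**

1. $\mathsf{Calc}$ has a combinatorial, left proper, $\mathsf{Cat}$-enriched Quillen model structure with weak equivalences $\mathcal W$. The cofibrations are the morphisms injective on sorts.
2. The fibrant objects are exactly the calculi isomorphic to $\mathrm{prd}\,R$ with $R\in\mathcal K$. The map $P\to\mathrm{prd}\,CP$ is a fibrant replacement.
3. $C$ induces an equivalence between the $\infty$-categorical localization $\mathsf{Calc}[\mathcal W^{-1}]$ and the $(2,1)$-category $\mathcal K$, whose 2-cells are the natural isomorphisms.

Thus the invertible 2-cells need not be supplied: they are determined by the ordinary category $\mathsf{Calc}$ and the class $\mathcal W$. Case 4 provides, on calculi, an ordinary Quillen model structure with the properties sought in [K].

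An *ideal* is a class $\mathfrak a$ of pairs $(P,t)$, with $t$ a sort of $P$ that is subterminal in $CP$, such that $(P,t)\in\mathfrak a$ implies $(Q,ft)\in\mathfrak a$ for every $f:P\to Q$. A morphism $A\to B$ is an *$\mathfrak a$-cofibration* if $(B,b)\in\mathfrak a$ for every sort $b$ with more than one preimage.

**Theorem C.** Model structures on $\mathsf{Calc}$ with weak equivalences $\mathcal W$ correspond bijectively to ideals. The structure belonging to $\mathfrak a$ has the $\mathfrak a$-cofibrations as its cofibrations. There are distinct such structures for all infinite cardinals. The structure of Theorem B, given by $\mathfrak a=\varnothing$, is the only one in which every $\mathrm{prd}\,R$, $R\in\mathcal K$, is fibrant.

To my knowledge, Theorems A(1–3), B and C are new. The classical properties of syntactic categories, including their regularity, are used as input.

**Borrowed ideas.** Conditions (τ1) and (τ2) are Freyd's axioms for τ-categories without the axiom on short columns [FSc, §1.49]. The factorizations in §5 are modelled on those of the canonical model structure on $\mathsf{Cat}$ [R]. The opening of §7.2 adapts Schommer-Pries's proof that $\mathsf{Cat}$ has only one model structure whose weak equivalences are the equivalences [SP].

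**Conventions.** We use the axiom of choice and compose from right to left. Factorizations in a model structure are not required to be functorial, although those of Theorem B are.

## 2. Calculi

For a set $T$, let $\mathrm{Ctx}(T)$ be the category of finite lists in $T$. An arrow $(t_1,\dots,t_n)\to(s_1,\dots,s_m)$ is a function $u:\{1,\dots,m\}\to\{1,\dots,n\}$ with $t_{u(j)}=s_j$. This category has finite limits, and products are given by concatenation.

**Definition 2.1.** A *regular calculus* $P$ consists of a set $|P|$ of *sorts* and a functor $\Gamma\mapsto P(\Gamma)$, $u\mapsto u^*$, from $\mathrm{Ctx}(|P|)^{\mathrm{op}}$ to meet-semilattices with top. Each $u^*$ must have a left adjoint $u_!$. We require the Beck–Chevalley condition for all pullbacks, and the Frobenius law
$$u_!(\varphi\wedge u^*\psi)=u_!\varphi\wedge\psi .$$
Elements of $P(\Gamma)$ are *predicates*. A morphism $f:P\to Q$ is a function on sorts together with maps $P(\Gamma)\to Q(f\Gamma)$ preserving $\top,\wedge,u^*,u_!$. It is *cartesian* if all these maps on predicates are bijective.

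For *coherent calculi*, the $P(\Gamma)$ must be bounded distributive lattices, and the $u^*$ and the morphisms must also preserve finite joins.

An *admissible* functor is a regular functor in cases 1 and 2, and a coherent functor in cases 3 and 4. These are the morphisms of $\mathcal K$.

The calculus $\mathrm{prd}\,R$ has the objects of $R$ as sorts. Its predicates on $(A_1,\dots,A_n)$ are the isomorphism classes $[p]$ of tables with these feet, that is, the subobjects of $\prod A_i$. Its operations are pullback and image. Admissible functors act by application to tables.

A *model* of $P$ in $R$ is a morphism $m:P\to\mathrm{prd}\,R$. A *homomorphism* $m\to m'$ is a family of arrows $m(t)\to m'(t)$ whose products carry each $m(\varphi)$ into $m'(\varphi)$. These form a category $\mathrm{Mod}(P,R)$.

The category $\mathrm{syn}\,P$ has objects $(\Gamma,\varphi)$ with $\varphi\in P(\Gamma)$. Its arrows are the predicates that are total, single-valued relations between such objects. We identify a sort $t$ with the object $((t),\top)$. An object $X=((t_1,\dots,t_n),\varphi)$ has a *canonical table* $c_X$, consisting of its projections to the $t_i$.

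### Classical facts

We use the following results. See [J, A1.4, A3.3, D1.4, D1.5] and [MR], and also [FS] for the regular case of (S1).

**(S1)** The category $\mathrm{syn}\,P$ is regular, respectively coherent, and morphisms of calculi induce admissible functors, strictly functorially. Every table with feet $Y_i=(\Gamma_i,\varphi_i)$ is isomorphic to exactly one *standard table*. This is the list of projections
$$(\Gamma_1\cdots\Gamma_n,\psi)\to Y_i,\qquad\text{for some }\psi\le\textstyle\bigwedge_i\pi_i^*\varphi_i .$$
The rule $\varphi\mapsto[c_{(\Gamma,\varphi)}]$ defines a natural cartesian morphism $P\to\mathrm{prd}\,\mathrm{syn}\,P$.

**(S2)** In case 4, an object of $CP$ can be taken to be a finite list of contexts $\Gamma_i$ with a symmetric, transitive matrix of predicates $\rho_{ij}\in P(\Gamma_i\Gamma_j)$. Arrows are matrices of predicates that are functional modulo these relations. Case 2 uses lists of length one. Thus $C$ is a strict functor.

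The natural embedding $\mathrm{syn}\,P\to CP$ is admissible, fully faithful, injective on objects and bijective on subobject posets. Every object of $CP$ is covered by one object (case 2), or finitely many objects (case 4), of $\mathrm{syn}\,P$.

Put $M=\mathrm{prd}\circ C$. In all four cases we obtain a natural morphism $\eta_P:P\to MP$ that is cartesian and injective on sorts.

**(S3)** For $R\in\mathcal K$, the restriction functor $G\mapsto\mathrm{prd}(G)\,\eta_P$ is an equivalence from the category of admissible functors $CP\to R$ to $\mathrm{Mod}(P,R)$.

**(S4)** Regular and coherent logic are complete for models in sets. In particular, a sort that is not subterminal has at least two elements in some such model.

### Comparison with the original definition

In [FS], a calculus is a lax symmetric monoidal poset-enriched functor $\mathrm{Rel}(\mathsf{FRg}(T))\to\mathsf{Poset}$ whose laxators $\rho$ are right adjoints. The objects of $\mathsf{FRg}(T)$ are pairs $(\Gamma,S)$, where $S$ is a finite set of sorts containing those in $\Gamma$. The objects with minimal $S$ form a copy of $\mathrm{Ctx}(T)$, closed under finite limits.

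**Proposition 2.2.** Restriction to $\mathrm{Ctx}(T)$ is an equivalence from the ordinary category $\mathsf{RgCalc}$ of [FS] to the category of regular calculi above. It respects $\mathrm{prd}$, and respects $\mathrm{syn}$ up to a natural inclusion that is an equivalence.

*Proof.* The graph and cograph of an arrow $u$ induce $u_!\dashv u^*$. Beck–Chevalley holds because relations compose by pullback. By [FS, §4.2], the nullary laxator gives $\top$, and $\varphi\wedge\psi=\delta^*\rho(\varphi,\psi)$, where $\delta$ is the diagonal. Naturality of $\rho$ then gives $\rho(\varphi,\psi)=\pi_1^*\varphi\wedge\pi_2^*\psi$, and
$$u_!\varphi\wedge\psi=\delta^*(u\times1)_!\rho(\varphi,\psi)=u_!\langle1,u\rangle^*\rho(\varphi,\psi)=u_!(\varphi\wedge u^*\psi).$$
So the restriction is a calculus. Every relation is a cograph followed by a graph. Hence the monoidal natural transformations are exactly the families preserving $\top,\wedge,u^*,u_!$.

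The monomorphism $m:(\Gamma,S)\to\Gamma$ is the image of the projection $\Gamma s_1\cdots s_k\to\Gamma$, where the $s_j$ list $S$. Thus $m_!\top$ is the predicate $e_S=\bigwedge_{s\in S}\exists x{:}s.\top$. We have $m^*m_!=1$ and $m_!m^*=(-)\wedge e_S$. So $m_!$ identifies $P(\Gamma,S)$ with $\{\varphi\in P(\Gamma):\varphi\le e_S\}$.

Let $u$ have domain $(\Gamma,S)$ and underlying arrow of lists $u_0$. Under this identification, $u_!$ is the restriction of $(u_0)_!$, and $u^*=u_0^*(-)\wedge e_S$. It follows that each morphism between restrictions extends uniquely.

Given $P$ as in Definition 2.1, take the Fong–Spivak predicate calculus of $\mathrm{syn}\,P$ and reindex it along $|P|\to\mathrm{ob}\,\mathrm{syn}\,P$. Its restriction is isomorphic to $P$ by (S1). So restriction is an equivalence.

The claim about $\mathrm{prd}$ is immediate. Finally, each object $((\Gamma,S),\varphi)$ of the original syntactic category is isomorphic to $(\Gamma,m_!\varphi)$. ∎

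**Lemma 2.3.** $\mathsf{Calc}$ is locally finitely presentable. Filtered colimits are computed on sorts and predicates, and calculi can be presented by generators and relations.

*Proof.* Use one set of sorts and, for each $n$, one set of $n$-ary predicates, with $n$ total operations recording their sorts. The logical operations are partial operations whose domains are given by equations between sorts. All axioms are equations, since inequalities can be expressed using $\wedge$. So $\mathsf{Calc}$ is the category of models of a finitary essentially algebraic theory. Apply [AR, §3.D]. ∎

## 3. Basic lemmas

We use four operations repeatedly.

**Reindexing.** For a function $w:S\to|Q|$, the formula $(w^*Q)(\Gamma)=Q(w\Gamma)$ defines a calculus with sorts $S$ and a cartesian morphism $w^*Q\to Q$.

**Cartesian lifting.** Let $p:P\to Q$ be cartesian and let $g:A\to Q$. Each lift of $g$ on sorts underlies a unique morphism $h:A\to P$ with $ph=g$, obtained by inverting $p$ on predicates. In particular, $\eta_Q$ is monic, and a model $A\to MQ$ that takes sorts to sorts of $Q$ factors uniquely through $\eta_Q$.

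**Transport.** Let $m$ be a model in $R$, and let $\alpha_t:m(t)\to Y_t$ be isomorphisms. There is a unique model $\alpha\cdot m$ with values $Y_t$ for which $\alpha$ is an isomorphism of models. It is obtained by composing the legs of tables with the $\alpha_t$. We have $1\cdot m=m$ and $\beta\cdot(\alpha\cdot m)=(\beta\alpha)\cdot m$. Transport commutes with precomposition by morphisms and postcomposition by admissible functors.

**Extension.** Every model $m$ of $P$ in $R\in\mathcal K$ has an *extension*: an admissible $G:CP\to R$ with $\mathrm{prd}(G)\eta_P=m$ exactly. Indeed, (S3) gives such a functor up to an isomorphism $\alpha$ of models. Conjugate it by $\alpha$ at the sorts and by identities at all other objects. By (S3), homomorphisms extend uniquely to natural transformations between extensions.

**Lemma 3.1.** An extension $G:CP\to R$ of a cartesian model is bijective on subobject posets and fully faithful.

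*Proof.* By hypothesis, $G$ induces an order isomorphism on the subobjects of a product of sorts. It therefore does so for each subobject of such a product, hence for each object of $\mathrm{syn}\,P$.

For general $X$, take a covering family $X_i\to X$ as in (S2). Pullback identifies $\mathrm{Sub}(X)$ with the families $U_i\in\mathrm{Sub}(X_i)$ that agree on all $X_i\times_XX_j$. These pullbacks are subobjects of $X_i\times X_j$, so they are isomorphic to objects of $\mathrm{syn}\,P$. Since $G$ preserves the cover and the pullbacks, it is bijective on $\mathrm{Sub}(X)$.

If $Gf$ is invertible, then $G$ inverts the diagonal of the kernel pair of $f$. Injectivity on subobjects shows first that $f$ is monic, and then that it is invertible. So $G$ is conservative. Arrows $X\to Y$ correspond to subobjects of $X\times Y$ whose first projection is invertible. Hence $G$ is fully faithful. ∎

**Lemma 3.2.** A morphism $f:P\to Q$ lies in $\mathcal W$ if and only if it is cartesian and, for each sort $t$ of $Q$, there is an isomorphism $\gamma_t:t\to Cf(X_t)$ with $X_t\in CP$. For any such choices there is a unique $k:Q\to MP$ with
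$$k(t)=X_t,\qquad Mf\circ k=\gamma\cdot\eta_Q .$$

*Proof.* If $Cf$ is an equivalence, the $\gamma_t$ exist and $Mf$ is cartesian. The equation $\eta_Qf=Mf\,\eta_P$ then shows that $f$ is cartesian.

Conversely, assume the conditions. By Lemma 3.1, $Cf$ is fully faithful and $Mf$ is cartesian. Cartesian lifting gives $k$. If $K$ extends $k$, then $Cf\circ K\cong1$ by (S3). So $Cf$ is essentially surjective. ∎

**Lemma 3.3.** Suppose $\eta_P=kj$, where $j:P\to N$, and $k:N\to MP$ is cartesian. Then $j\in\mathcal W$, and every extension $K:CN\to CP$ of $k$ is an equivalence. In particular, $\eta_P\in\mathcal W$.

*Proof.* The functor $K$ is fully faithful by Lemma 3.1, and $K\circ Cj\cong1$ by (S3). So both are equivalences. For the last claim take $k=1$. ∎

Call $P$ *complete* if every object of $CP$ is isomorphic to a sort. A retract of a complete calculus is complete, as one sees by applying the retraction to such isomorphisms.

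**Proposition 3.4.** The functor $\mathrm{prd}:\mathcal K\to\mathsf{Calc}$ is fully faithful as an ordinary functor. Its essential image consists of the complete calculi. There is a natural equivalence $\iota_R:R\to C\,\mathrm{prd}\,R$ identifying $R$ with the full subcategory on the sorts.

*Proof.* Let $\iota_R$ send each object to the corresponding sort and each arrow to its graph. Total single-valued relations in $R$ are exactly graphs, so this is an isomorphism onto the full subcategory on the sorts.

Let $E$ extend the identity of $\mathrm{prd}\,R$. It is fully faithful by Lemma 3.1, and $E\iota_REX=EX$. Thus $X\cong\iota_REX$ for every $X$. So $\iota_R$ is an equivalence and $\mathrm{prd}\,R$ is complete.

For a table $p=(p_i:X\to A_i)$, the graph of $\langle p_i\rangle$ identifies $\iota_R(p)$ with the canonical table of $((A_i),[p])$. Therefore $\mathrm{prd}(\iota_R)=\eta_{\mathrm{prd}R}$.

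Given $m:\mathrm{prd}\,R\to\mathrm{prd}\,R'$, the functor $Cm$ restricts on sorts to an admissible $F:R\to R'$. Then
$$\eta\, m=\mathrm{prd}(Cm\circ\iota_R)=\mathrm{prd}(\iota_{R'}F)=\eta\,\mathrm{prd}\,F,$$
so $m=\mathrm{prd}\,F$. Naturality of $\iota$ shows that $F$ is unique.

Finally, let $P$ be complete and let $R\subseteq CP$ be the full subcategory on the sorts. Then $R\simeq CP$ lies in $\mathcal K$. The morphisms $P\to MP$ and $\mathrm{prd}\,R\to MP$ are cartesian and agree on sorts, so $P\cong\mathrm{prd}\,R$. ∎

## 4. The strict monadic adjunction

In this section we are in case 1, so $C=\mathrm{syn}$.

**Lemma 4.1.** Let $m$ be a model of $P$ in $R$. For each $X=(\Gamma,\varphi)$, choose a table $d_X$ representing $m(\varphi)$, taking the identity table when $X$ is a sort. There is a unique regular functor $G:\mathrm{syn}\,P\to R$ with $G(c_X)=d_X$ for all $X$. It extends $m$.

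*Proof.* Let $G_0$ extend $m$. There is a unique isomorphism of tables $G_0(c_X)\cong d_X$, and it is the identity when $X$ is a sort. Conjugating $G_0$ by these isomorphisms gives $G$.

Any other such functor $G'$ also extends $m$. So there is a natural isomorphism $\nu:G\to G'$ that is the identity at sorts. Naturality gives $d_X\nu_X=d_X$. Since $d_X$ is jointly monic, $\nu_X=1$. Hence $G=G'$. ∎

**Proof of Theorem A(1).** Equip $\mathrm{syn}\,P$ with its standard tables. Axiom (τ1) is part of (S1). Axiom (τ2) holds because concatenation of lists is strictly associative and unital. Each $\mathrm{syn}\,f$ is strict, and canonical tables are standard.

Let $(R,\tau)$ be tabled and let $m$ be a model of $P$ in $R$. A strict extension of $m$ must send $c_{(\Gamma,\varphi)}$ to the member of $\tau$ representing $m(\varphi)$. Lemma 4.1 gives exactly one regular functor $G$ that does so. It remains to show that $G$ is strict.

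Let $\sigma=(Z\to Y_i)_i$ be standard, and put $q_i=G(c_{Y_i})\in\tau$. Then $G(c_Z)=q\circ G\sigma$. Let $p\in\tau$ be isomorphic to $G\sigma$. The tables $q\circ p$ and $G(c_Z)$ are isomorphic members of $\tau$, so they are equal. Cancelling the jointly monic $q_i$ gives $G\sigma=p\in\tau$.

Thus $G\mapsto\mathrm{prd}(G)\eta_P$ is a natural bijection
$$\mathsf{Tab}(\mathrm{syn}\,P,R)\cong\mathsf{Calc}(P,\mathrm{prd}\,R).\qquad∎$$

The counit $\varepsilon_R$ sends $c_{(\Gamma,r)}$ to the member of $\tau$ in the class $r$. The induced monad is $M$, with multiplication $\mathrm{prd}(\varepsilon_{\mathrm{syn}P})$.

**Proof of Theorem A(2).** The comparison functor sends $(R,\tau)$ to the algebra $(\mathrm{prd}\,R,\mathrm{prd}\,\varepsilon_R)$. By Proposition 3.4, a morphism between two such algebras is a regular functor $F$ with
$$F\varepsilon_R=\varepsilon_{R'}\circ\mathrm{syn}\,\mathrm{prd}\,F .$$
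Evaluating on canonical tables shows that $F$ is strict. So the comparison functor is fully faithful.

Now let $a:MP\to P$ be any algebra. Then $P$ is a retract of $MP$, so it is complete. By Proposition 3.4 we may assume that $P=\mathrm{prd}\,R$ and $a=\mathrm{prd}\,E$, for a regular functor $E:\mathrm{syn}\,P\to R$. Define
$$\tau=\{E(c_X):X\in\mathrm{syn}\,P\}.$$
The unit law says that $E(c_{(\Gamma,r)})$ represents $r$. So (τ1) holds. Taking $X$ to be a sort shows that $\tau$ contains the identities.

The associative law and the faithfulness of $\mathrm{prd}$ give
$$E\circ\varepsilon_{\mathrm{syn}P}=E\circ\mathrm{syn}(a).$$
Every standard table of $\mathrm{syn}\,P$ is the image of a canonical table under $\varepsilon_{\mathrm{syn}P}$, and $\mathrm{syn}(a)$ preserves canonical tables. Hence $E$ sends every standard table into $\tau$.

To prove closure under composition, take $q_i=E(c_{Y_i})$ with $Y_i=(\Gamma_i,\varphi_i)$, and take $p\in\tau$ with feet $EY_i$. Put $Z=(\Gamma_1\cdots\Gamma_n,[q\circ p])$. Since $[q\circ p]\le\bigwedge\pi_i^*\varphi_i$, there is a standard table $\sigma=(Z\to Y_i)_i$. Now
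$$q\circ E\sigma=E(c_Z)\cong q\circ p .$$
Cancelling the $q_i$ gives $E\sigma\cong p$. Both lie in $\tau$, so they are equal. Thus $q\circ p=E(c_Z)\in\tau$.

So $(R,\tau)$ is tabled, and $E=\varepsilon_R$ by Lemma 4.1. The comparison functor is essentially surjective. ∎

**Proof of Theorem A(4).** By Lemma 2.3, $\mathsf{Calc}$ has an initial object, which a left adjoint would preserve. Let $\mathbb I$ be the category with two objects and exactly one arrow in each hom-set. Every regular category has two distinct constant functors to $\mathbb I$, and both are regular. So $\mathsf{RgCat}$ has no initial object. ∎

## 5. The model structure

We return to all four cases. A *cofibration* is a morphism injective on sorts. A morphism $p:P\to Q$ is a *fibration* if it has the following property:

> For every $X\in CP$, every sort $t$ of $Q$ and every isomorphism $\delta:Cp(X)\to t$, there are a sort $s$ of $P$ and an isomorphism $\beta:X\to s$ with $p(s)=t$ and $Cp(\beta)=\delta$.

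The category $\mathsf{Calc}$ is complete and cocomplete by Lemma 2.3. The class $\mathcal W$ satisfies two-out-of-three. All three classes are closed under retracts, directly from their definitions.

**Step 1: trivial fibrations.** *A morphism is a fibration in $\mathcal W$ if and only if it is cartesian and surjective on sorts.*

A fibration $p\in\mathcal W$ is cartesian by Lemma 3.2. Every sort of $Q$ is isomorphic to some $Cp(X)$, so it has a preimage. Conversely, a cartesian $p$ that is surjective on sorts lies in $\mathcal W$ by Lemma 3.2. Then $Cp$ is fully faithful, so $\delta$ lifts for any choice of $s$ over $t$.

**Step 2: cofibrations and trivial fibrations.** In a square from a cofibration to a trivial fibration, a diagonal exists on sorts, because injections lift against surjections. Cartesian lifting extends it to a morphism. The uniqueness in cartesian lifting makes the upper triangle commute.

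Any $f:P\to Q$ factors as $P\to w^*Q\to Q$, where $w=(f,1):|P|\sqcup|Q|\to|Q|$. This is a cofibration followed by a trivial fibration.

**Step 3: trivial cofibrations lift against fibrations.** Let $i:A\to B$ be a cofibration in $\mathcal W$, let $p:P\to Q$ be a fibration, and let $pu=vi$.

For each sort $b$ of $B$, choose an isomorphism $\gamma_b:b\to Ci(X_b)$. When $b=i(a)$, take $X_b=a$ and $\gamma_b=1$. This is unambiguous because $i$ is injective on sorts. Lemma 3.2 gives $k:B\to MA$ with $Mi\circ k=\gamma\cdot\eta_B$. Uniqueness of lifts along the cartesian morphism $Mi$ gives $ki=\eta_A$.

Lift each isomorphism
$$\delta_b=Cv(\gamma_b)^{-1}:Cp(Cu\,X_b)\to v(b)$$
to an isomorphism $\beta_b:Cu\,X_b\to s_b$ with $s_b$ a sort. Take $\beta_b=1$ when $b=i(a)$. The model $\beta\cdot(Mu\circ k)$ takes sorts to sorts, so it equals $\eta_Ph$ for some $h:B\to P$. Then
$$\eta_Phi=Mu\circ ki=\eta_Pu,$$
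$$\eta_Qph=\delta\cdot(Mv\circ Mi\circ k)=(\delta\,Cv(\gamma))\cdot(\eta_Qv)=\eta_Qv .$$
Since $\eta$ is monic, $h$ is a diagonal.

**Step 4: the second factorization.** Given $f:P\to Q$, consider the set of triples $n=(X,t,\delta_n)$, where $X\in CP$, $t\in|Q|$, and $\delta_n:Cf(X)\to t$ is an isomorphism. Reindex $MP$ along $n\mapsto X$. This gives a cartesian morphism $k:N\to MP$.

Lift $\eta_P$ to $j:P\to N$ using $s\mapsto(s,fs,1)$. Then $j$ is a cofibration, and $j\in\mathcal W$ by Lemma 3.3. Define $q:N\to Q$ by
$$\eta_Qq=(\delta_n)_n\cdot(Mf\circ k).$$
Since $\delta_{j(s)}=1$, we have $qj=f$.

It remains to show that $q$ is a fibration. Let $K$ extend $k$. It is an equivalence by Lemma 3.3. The $\delta_n$ extend to a natural isomorphism $\nu:Cf\circ K\to Cq$. Given $Y\in CN$ and an isomorphism $\delta:Cq(Y)\to t$, put $n=(KY,t,\delta\nu_Y)$. Then $Kn=KY$, so there is an isomorphism $\beta:Y\to n$ with $K\beta=1$. Naturality gives
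$$Cq(\beta)\,\nu_Y=\nu_n=\delta\,\nu_Y .$$
Hence $Cq(\beta)=\delta$. This completes the model category axioms.

**Step 5: generators and left properness.** Let $D_n$ be free on $n$ sorts. Let $D_n[\varphi]$ and $D_n[\varphi,\psi]$ be obtained by freely adding one or two predicates on the list of these sorts. By Step 1, the trivial fibrations are the maps with the right lifting property against
$$D_0\to D_1,\qquad D_n\to D_n[\varphi],\qquad D_n[\varphi,\psi]\to D_n[\varphi]\qquad(n\ge0),$$
where the last map identifies the two predicates.

An object of $CP$ has one of countably many shapes, recording the number and lengths of its contexts. For a fixed shape, it consists of finitely many sorts and predicates subject to finitely many equations. The same is true of an isomorphism from such an object to a sort. For each shape, let $A$ be the calculus freely generated by an object of that shape. Let $B$ be freely generated by such an object, a sort, and an isomorphism between them. By definition, the fibrations are the maps with the right lifting property against all these $A\to B$.

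So the model structure is combinatorial. The initial calculus has no sorts, so every object is cofibrant. This implies left properness.

**Step 6: fibrant objects.** The terminal calculus $\mathbf 1$ is $\mathrm{prd}$ of the terminal category. By Proposition 3.4, any two objects of $C\mathbf 1$ are uniquely isomorphic. So $P$ is fibrant exactly when it is complete. Proposition 3.4 and Lemma 3.3 now give Theorem B(2).

The description of $\iota$ in Proposition 3.4 also gives, for $F$ in $\mathcal K$:

$(*)$ $\mathrm{prd}\,F$ is a weak equivalence if and only if $F$ is an equivalence, and a fibration if and only if $F$ is an isofibration.

## 6. Localization and the Quillen equivalence

### 6.1 Enrichment

Let $\mathrm{Hom}(P,Q)$ have the morphisms $P\to Q$ as objects and the natural transformations $Cf\to Cg$ as arrows. This makes $\mathsf{Calc}$ a 2-category. By (S3), $\mathrm{Hom}(P,Q)$ is the full subcategory of $\mathrm{Mod}(P,CQ)$ on the models taking sorts to sorts.

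Let $D$ be a small category. The functor category $(CQ)^D$ lies in $\mathcal K$, with pointwise structure. A subobject in it is a family of subobjects preserved by the transition arrows. Hence
$$\mathrm{Mod}(P,(CQ)^D)\cong\mathrm{Fun}(D,\mathrm{Mod}(P,CQ)).$$
Restricting $\mathrm{prd}((CQ)^D)$ to the diagrams whose values are sorts therefore gives a cotensor $Q^D$.

The tensor $D\otimes P$ has the following presentation. Take a copy of $P$ for each $d\in D$. For each arrow $d\to d'$ and each sort $t$, add a predicate on $(t_d,t_{d'})$. Require these predicates to be graphs of functions, to be functorial in $D$, and to form homomorphisms between the copies. Morphisms $D\otimes P\to Q$ are then functors $D\to\mathrm{Hom}(P,Q)$. The same correspondence holds for 2-cells, since the homomorphism condition in regular or coherent logic need only be checked on generating predicates.

For a cofibration $i:A\to B$ and a fibration $p:P\to Q$, consider
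$$\Phi:\mathrm{Hom}(B,P)\to\mathrm{Hom}(A,P)\times_{\mathrm{Hom}(A,Q)}\mathrm{Hom}(B,Q).$$
We claim that $\Phi$ is an isofibration. Take $h:B\to P$ and isomorphisms $\alpha:hi\to u$ and $\delta:ph\to v$ with $p\alpha=\delta i$. Put $\beta_{i(a)}=\alpha_a$. For every other sort $b$, let $\beta_b$ be a lift of $\delta_b$ along $p$. Transporting $h$ along $\beta$ gives the required lift of $(\alpha,\delta)$.

Suppose also that $i$ or $p$ lies in $\mathcal W$. Then $\Phi$ is surjective on objects by the lifting axioms. If $i\in\mathcal W$, precomposition with $i$ is fully faithful on hom-categories, because $Ci$ is an equivalence. The projection from the pullback to $\mathrm{Hom}(A,P)$ is then fully faithful, and hence so is $\Phi$. If $p\in\mathcal W$, use postcomposition and the other projection. In either case $\Phi$ is a surjective equivalence.

So the model structure is enriched over the canonical model structure on $\mathsf{Cat}$. This finishes the proof of Theorem B(1). ∎

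### 6.2 Proof of Theorem B(3)

The functor sending a category to the nerve of its maximal subgroupoid is right Quillen. Its left adjoint, the fundamental groupoid, preserves finite products. So §6.1 makes $\mathsf{Calc}$ a simplicial model category.

We use the following theorem: the localization of a combinatorial simplicial model category at its weak equivalences is presented by its simplicial category of bifibrant objects ([DK]; [Lu, Theorem 1.3.4.20]).

By Proposition 3.4, $\mathrm{Hom}(\mathrm{prd}\,R,\mathrm{prd}\,R')$ is isomorphic to the category of admissible functors $R\to R'$. By Theorem B(2), the simplicial category of bifibrant objects is therefore equivalent to the one determined by the $(2,1)$-category $\mathcal K$. The natural bifibrant replacement $P\to\mathrm{prd}\,CP$ identifies the localization functor with $C$. ∎

### 6.3 Proof of Theorem A(3)

The sorts and predicates of $\mathrm{prd}\,\mathrm{syn}\,P$ are finite tuples of predicates of $P$ subject to finitely many equations, by (S1). So the monad $M$ preserves filtered colimits. By Theorem A(2) and [AR, 2.78], $\mathsf{Tab}$ is locally finitely presentable and $\mathrm{prd}$ preserves filtered colimits.

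We use the transfer theorem in the form of [BM, §§2.5–2.6]. Let $U$ be a right adjoint from a complete and cocomplete category to a cofibrantly generated model category, and suppose that $U$ preserves filtered colimits. Define weak equivalences and fibrations through $U$. If every object is then fibrant and functorial path objects exist, these classes define a model structure.

By $(*)$, the resulting classes in $\mathsf{Tab}$ are the equivalences and the isofibrations. Every object is fibrant.

For a tabled $R$, consider the regular category $R^{\mathbb I}$ of isomorphisms in $R$. Choose those tables whose two ends both lie in $\tau$. To normalize a table, normalize its two ends. The isomorphism between the new apexes is then uniquely determined. So (τ1) holds, and (τ2) holds at each end. The strict functors
$$R\to R^{\mathbb I}\to R\times R$$
are an equivalence followed by an isofibration. This is a functorial path object.

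The transferred model structure therefore exists, and $\mathrm{syn}\dashv\mathrm{prd}$ is a Quillen adjunction. Since $\eta_P\in\mathcal W$, a strict functor $G:\mathrm{syn}\,P\to R$ is an equivalence if and only if its adjunct $\mathrm{prd}(G)\eta_P$ lies in $\mathcal W$. So the adjunction is a Quillen equivalence. ∎

## 7. Classification: proof of Theorem C

Call the model structure of §5 *canonical*. Given $\mathfrak a$, call a sort $t$ of $P$ *marked* if $(P,t)\in\mathfrak a$. We repeatedly use that the only endomorphism of a subterminal object is the identity.

### 7.1 Every ideal gives a model structure

Marking is invariant under isomorphism of sorts. Indeed, if $s\cong s'$, transport $\eta_P$ along this isomorphism at $s$ and along identities elsewhere. The result is an endomorphism of $P$ sending $s$ to $s'$.

Call $p$ *separated* if any two isomorphic marked sorts with the same image under $p$ are equal. An *$\mathfrak a$-fibration* is a separated canonical fibration. Since morphisms preserve marking, the $\mathfrak a$-cofibrations and $\mathfrak a$-fibrations are closed under retracts.

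**First lifting axiom.** Let $p$ be a canonical trivial fibration. By cartesian lifting, it has a section through any prescribed sort. So $s$ is marked if and only if $p(s)$ is. Sorts with the same image are isomorphic, since $Cp$ is fully faithful. Hence $p$ is separated exactly when each marked sort has a single preimage.

Suppose that $p$ is separated, that $i$ is an $\mathfrak a$-cofibration, and that $pu=vi$. If $a\ne a'$ and $i(a)=i(a')$, then $vi(a)$ is marked, so $u(a)=u(a')$. A diagonal therefore exists on sorts, and it extends by cartesian lifting.

**Second lifting axiom.** Let $i:A\to B$ be an $\mathfrak a$-cofibration in $\mathcal W$, let $p$ be an $\mathfrak a$-fibration, and let $pu=vi$.

Choose one sort in each nonempty fibre of $i$, and let $e:A_0\to A$ be the restriction to these sorts. Sorts in the same fibre are isomorphic, so $e\in\mathcal W$ by Lemma 3.2. Thus $ie$ is a canonical trivial cofibration. There is therefore an $h$ with $ph=v$ and $hie=ue$.

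Let $a$ be an unchosen sort, with chosen representative $a_0$. Then $i(a)$ is marked, so $hi(a)=u(a_0)$ is marked. The sorts $u(a)$ and $u(a_0)$ are isomorphic and have the same image under $p$. Since $p$ is separated, $u(a)=hi(a)$.

Since $Ce$ is an equivalence, there is a natural isomorphism $C(hi)\to Cu$ restricting to the identity along $Ce$. Its component at an unchosen sort is an endomorphism of a subterminal object. So all its components at sorts are identities. Uniqueness of transport gives $hi=u$.

**Factorizations.** Take either canonical factorization $f=qj$, with middle object $N$. Declare two sorts of $N$ equivalent if they are equal, or if they are isomorphic marked sorts with the same image under $q$. Let $e:N'\to N$ be the restriction to a set of representatives. Then $e\in\mathcal W$ by Lemma 3.2.

Transport along the isomorphisms from sorts to their representatives, using identities at the representatives. This gives $r:N\to N'$ with $re=1$, so $r\in\mathcal W$. The functor $Cq$ sends these isomorphisms to identities, because the nontrivial ones become endomorphisms of subterminal objects. Hence $qer=q$, and
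$$f=(qe)(rj).$$
The map $qe$ is a retract of $q$, so it is a canonical fibration. It is separated by construction. The map $j$ is injective on sorts and $r$ identifies only marked sorts, so $rj$ is an $\mathfrak a$-cofibration. Finally, $qe\in\mathcal W$ if $q\in\mathcal W$, and $rj\in\mathcal W$ if $j\in\mathcal W$. This gives both factorizations.

### 7.2 Every model structure comes from a unique ideal

Fix any model structure with weak equivalences $\mathcal W$. In this subsection, cofibrations and fibrations refer to that structure. For an infinite cardinal $\lambda$, let $S_\lambda$ be a skeleton of the category of sets of cardinality at most $\lambda$. It belongs to $\mathcal K$ in all four cases.

**Trivial fibrations are surjective on sorts.** Let $Q\to D_1$ be a cofibrant replacement of the free calculus on one sort. By (S3),
$$\mathrm{Mod}(Q,S_\omega)\simeq\mathrm{Mod}(D_1,S_\omega).$$
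The second category has nonidentity automorphisms, so $Q$ has a sort. Any sort gives a section $D_1\to Q$. Thus $D_1$ is cofibrant, and every trivial fibration is surjective on sorts. It is also cartesian, by Lemma 3.2.

**The cofibrations.** Define $(B,b)\in\mathfrak a$ to mean that, for every $v:B\to Y$ and every trivial fibration $p:X\to Y$, the sort $v(b)$ has exactly one preimage. This class is closed under morphisms. The lifting argument on sorts in §7.1 shows that every $\mathfrak a$-cofibration is a cofibration.

Conversely, suppose that $i:A\to B$ sends distinct sorts $a,a'$ to an unmarked sort $b$. Choose $v$ and $p$ with distinct sorts $x,x'$ over $v(b)$. By cartesian lifting, $vi$ has a lift $u:A\to X$ with $u(a)=x$ and $u(a')=x'$. This square has no diagonal, so $i$ is not a cofibration. The cofibrations are therefore exactly the $\mathfrak a$-cofibrations.

For a sort $t$ of a calculus $Q$, define the *doubling map* $\pi:Q'\to Q$ by reindexing along the function $|Q|\sqcup\{t'\}\to|Q|$ that is the identity on $|Q|$ and sends $t'$ to $t$. It lies in $\mathcal W$. It is an $\mathfrak a$-cofibration exactly when $t$ is marked. In particular, different ideals have different cofibrations.

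**Marked sorts are subterminal.** Suppose that a marked sort is not subterminal. By (S4), some model in some $S_\lambda$ sends it to a set with a nonidentity automorphism. Compose this model with a fibrant replacement of $\mathrm{prd}\,S_\lambda$. We obtain a fibrant $Q$ with a marked sort $t$ having an automorphism $\sigma\ne1$ in $CQ$.

The doubling map $\pi:Q'\to Q$ at $t$ is a trivial cofibration. Transport $\eta_Q\pi$ along $\sigma$ at $t'$ and along identities elsewhere, obtaining $g:Q'\to Q$. Since $Q$ is fibrant, $g=h\pi$ for some $h$.

There is an arrow $\theta:t\to t'$ in $CQ'$ with $C\pi(\theta)=1$. By construction, $Cg(\theta)=\sigma$. But $Cg(\theta)=Ch(C\pi(\theta))=1$, a contradiction. So $\mathfrak a$ is an ideal.

A model structure is determined by its weak equivalences and cofibrations. This proves the bijection.

### 7.3 The remaining assertions

Suppose $\mathfrak a\ne\varnothing$. Then the sort of the terminal calculus is marked. Its doubling map $\mathrm{prd}\,\mathbb I\to\mathbf 1$ is a trivial cofibration. The identity of $\mathrm{prd}\,\mathbb I$ does not factor through this map, so $\mathrm{prd}\,\mathbb I$ is not fibrant. Since $\mathbb I\in\mathcal K$, only the canonical structure makes every $\mathrm{prd}\,R$ fibrant.

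Finally, let $\kappa$ be an infinite cardinal. Let $\mathfrak a_\kappa$ consist of the pairs $(P,t)$ such that $t$ is subterminal and some object of $CP$ has global elements $(x_\alpha)_{\alpha<\kappa}$ whose pairwise equalizers are contained in $t$. Admissible functors preserve this condition, so $\mathfrak a_\kappa$ is an ideal. By Proposition 3.4,
$$(\mathrm{prd}\,S_\lambda,\varnothing)\in\mathfrak a_\kappa\iff\kappa\le\lambda .$$
So the ideals $\mathfrak a_\kappa$ are pairwise distinct. This completes the proof of Theorem C. ∎
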